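# The Range of Position-Momentum Entanglement in Turbulence: A Limit for All Sources and All Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial entanglement of propagating photon pairs is usually tracked with the Einstein–Podolsky–Rosen criterion. When this criterion fails, another basis or another source might still succeed. We remove this ambiguity for extended Kolmogorov turbulence, using the paraxial Markov model with the exact 5/3 law and all transverse modes. We prove that the averaged channel becomes entanglement breaking at a critical Rytov variance between 1.6 and 4. From that point on, every input leaves the channel separable. Before it, every entangled double-Gaussian state remains entangled, so no source has a longer range. The critical distance exceeds the distance at which the partial transpose becomes positive by less than 7%. A finite threshold also exists for non-Kolmogorov power laws and nonuniform paths. With a finite outer scale some entanglement always survives, and we bound its weight exponentially.

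## I. Introduction

### A. Background

The argument of Einstein, Podolsky and Rosen (EPR) [1] concerns two particles that are correlated in both position and momentum. Reid [2] turned it into the experimental test

$$
\Delta^2(x_2|x_1)\,\Delta^2(p_2|p_1)<\hbar^2/4, \tag{1}
$$

where the two factors are the errors made in inferring the variables of one particle from measurements on the other. Howell *et al.* [3] satisfied Eq. (1) with photons from spontaneous parametric down-conversion (SPDC).

Patil *et al.* [4] have reviewed the field that followed. Their account of propagation is based on Eq. (1). The position-momentum test fails a short distance from the crystal, while its analogue for angle and orbital angular momentum (OAM) fails and then revives. Bhattacharjee *et al.* [5] observed this revival even behind a localized turbulent region.

Such results describe particular measurements on particular states. Free propagation is a local unitary operation, and it only moves entanglement between amplitude and phase [6]. They therefore do not determine how far spatial entanglement can be transported, a question raised in the outlook of Ref. [4].

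### B. Spatial entanglement in turbulence

Smith and Raymer [7], Leonhard *et al.* [8] and Bachmann *et al.* [9] calculated the decay of OAM qubit entanglement behind a phase screen. Roux and co-workers [10] extended this analysis to thick media. These works evaluate entanglement within a few output modes, so a vanishing concurrence does not show that the full state is separable. Recently, Prajapati *et al.* [11] computed SPDC coincidence rates for general power-law spectra.

The closest rigorous result comes from decoherence theory. Diósi [12], building on work with Kiefer [13], showed that Gaussian position noise disentangles a free particle from every other system in finite time. Dodd and Halliwell [14] gave a related argument. In optical terms, this covers a quadratic structure function, in which turbulence only tilts the wavefront.

Those proofs rely on Gaussian smoothing of the Wigner function. Kolmogorov noise has no Gaussian factor, so they do not apply to it. Nor is the conclusion automatic: Sec. V shows that it fails for every finite outer scale.

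Here we prove that the exact Kolmogorov channel has a finite range for entanglement, bound that range on both sides, and show that the standard SPDC state attains it. We are not aware of an earlier result of this kind for a non-quadratic structure function. The main new step is the operator inequality of Sec. IV. All numbers below are evaluations of closed formulas.

## II. Theoretical Background

### A. The biphoton state

In the double-Gaussian approximation, the SPDC wavefunction reads [4]

$$
\Psi(\mathbf x_{\rm s},\mathbf x_{\rm i})\propto e^{-b_+|\mathbf x_{\rm s}+\mathbf x_{\rm i}|^2-b_-|\mathbf x_{\rm s}-\mathbf x_{\rm i}|^2}, \tag{2}
$$

where $\mathbf x_{\rm s},\mathbf x_{\rm i}\in\mathbb R^2$ are the signal and idler positions. The constants $b_\pm>0$ are fixed by the pump and the crystal. The state is entangled when $b_+\ne b_-$.

We call a pure state *complete* if its signal Schmidt modes with nonzero weight span $L^2(\mathbb R^2)$. Every entangled state of the form (2) is complete. Indeed, if $\int\Psi\,\varphi(\mathbf x_{\rm s})\,d^2x_{\rm s}=0$ for all $\mathbf x_{\rm i}$, then the Laplace transform of $e^{-(b_++b_-)|\mathbf x|^2}\varphi$ vanishes, so $\varphi=0$.

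A channel is *entanglement breaking* if its action on one half of any state gives a separable state. We use the following result of Holevo, Shirokov and Werner (Theorem 2 of Ref. [15] and its proof). Three conditions are equivalent:

- The channel is entanglement breaking.
- It is a measurement followed by a state preparation.
- Its output is separable for one complete pure input.

### B. The turbulent channel

The signal photon, of wavenumber $k$, crosses a path of length $L$, while the idler stays at the source. We average over the turbulence and apply no adaptive correction.

Let $\mu$ be the probability distribution along the path that is proportional to the structure constant $C_n^2(z)$. In the paraxial Markov model [10,16], free diffraction alternates with thin slabs. A slab multiplies the density matrix $\rho(\mathbf x,\mathbf x')$ by

$$
\exp\left[-\tfrac12D(|\mathbf x-\mathbf x'|)\,\mu(dz)\right], \tag{3}
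$$

where $D$ is the plane-wave structure function of the whole path. We take $D(r)\propto r^{2\beta}$ with $0<\beta<1$. A uniform Kolmogorov path has $\beta=5/6$ and

$$
D(r)=2.914\,k^2C_n^2L\,r^{5/3},\qquad \sigma_R^2=1.23\,C_n^2k^{7/6}L^{11/6}, \tag{4}
$$

where $\sigma_R^2$ is the Rytov variance.

Let $\bar z$ and $d$ be the mean and standard deviation of $\mu$. We assume $d>0$, which excludes only a single screen. We measure positions in units of $\ell=\sqrt{d/k}$ and momenta in units of $\hbar/\ell$. From now on $\mu$ denotes the distribution of $y=(z-\bar z)/d$, which has mean 0 and variance 1. For a uniform path, $y$ is uniform on $[-\sqrt3,\sqrt3]$ whatever the value of $L$.

We refer all states to the plane $\bar z$ by free propagation, which does not change entanglement. The position at the slab $y$ is then $\hat{\mathbf x}+y\hat{\mathbf p}$. For $\xi=(\mathbf u,\mathbf v)\in\mathbb R^4$, the displacement operator $W(\xi)=e^{i(\mathbf u\cdot\hat{\mathbf p}-\mathbf v\cdot\hat{\mathbf x})}$ shifts this position by $\mathbf u+y\mathbf v$. By Eq. (3), the whole path multiplies the characteristic function $\operatorname{Tr}[\rho W(\xi)]$ by

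$$
f_A(\xi)=e^{-A\psi(\xi)},\qquad \psi(\xi)=\int\left(\frac{|\mathbf u+y\mathbf v|^2}{4}\right)^{\beta}\mu(dy), \tag{5}
$$

where $A=D(2\ell)/2$. We denote this channel by $\Phi_A$. For a uniform Kolmogorov path, $d=L/\sqrt{12}$ and

$$
A=\frac{1.457}{1.23}\left(\frac{2}{\sqrt3}\right)^{5/6}\sigma_R^2\simeq1.335\,\sigma_R^2. \tag{6}
$$

### C. The noise operator

Equation (5) is a mixture of Gaussians, by the standard subordination of stable noise [17]. Take Poisson points $(s_j,y_j)$, with $s_j>0$, of intensity

$$
\frac{A\beta}{\Gamma(1-\beta)}\,s^{-1-\beta}\,ds\,\mu(dy). \tag{7}
$$

With $e_y=(1,y)^T$, define the random $2\times2$ matrix $V=\sum_js_j\,e_{y_j}e_{y_j}^T$. It is almost surely finite and positive definite. For any real matrix $M\ge0$, the exponential formula for Poisson processes gives

$$
\mathbb E\,e^{-\operatorname{tr}VM}=\exp\left[-A\int(e_y^TMe_y)^\beta\,\mu(dy)\right]. \tag{8}
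$$

Let $M_\xi$ be one quarter of the Gram matrix of $\mathbf u$ and $\mathbf v$. Then $f_A(\xi)=\mathbb E\,e^{-\operatorname{tr}VM_\xi}$. Hence $\Phi_A$ is a random phase-space displacement with an even probability density $P_A(\mathbf q,\mathbf p)$.

We define the *noise operator* $K_A$ as the self-adjoint Hilbert–Schmidt operator with Wigner function $P_A$, or equivalently with characteristic function $f_A$. It need not be positive, since $P_A$ may be narrower than the uncertainty principle allows.

Similarly, let $G_V$ be the operator with characteristic function $e^{-\operatorname{tr}VM_\xi}$, and put $\nu=\sqrt{\det V}$. A linear canonical transformation $U$ brings it to the thermal form

$$
G_V=(1-q)^2\,Uq^{\hat N}U^\dagger,\qquad q=\frac{\nu-1}{\nu+1}, \tag{9}
$$

where $\hat N$ is the total order of the Hermite–Gaussian (HG) modes. Thus $G_V$ is a state for $\nu\ge1$. For $\nu<1$ it has negative eigenvalues, and replacing $q^{\hat N}$ by $|q|^{\hat N}$ gives

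$$
|G_V|=\nu^{-2}\,G_{V/\nu^2}. \tag{10}
$$

The moment bound (24) below implies $\mathbb E\|G_V\|_1<\infty$. Therefore

$$
K_A=\mathbb E\,G_V,\qquad \operatorname{Tr}K_A=1. \tag{11}
$$

## III. Propagation limit of spatial entanglement

This section states the main result and reduces it to the positivity of $K_A$.

**Theorem 1.** *For every $0<\beta<1$ and every profile $\mu$ as above, there are finite numbers $A_*\ge1/\beta$ and $A_c$ satisfying*

$$
2^\beta A_*\le A_c\le2A_* \tag{12}
$$

*with the following properties.*

1. *$K_A\ge0$ if and only if $A\ge A_*$.*
2. *For $A\ge A_c$, the output is separable for every input, pure or mixed. For $A<A_c$, the output is entangled for every complete input.*
3. *For a complete input, the output has a non-positive partial transpose if and only if $A<2^\beta A_*$. It is distillable if $A<2^\beta/\beta$.*
4. *For a uniform Kolmogorov path, $A_*\le8/3$.*

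For the uniform Kolmogorov path this gives $2.138\le A_c\le16/3$. By Eq. (6), the critical Rytov variance obeys

$$
\boxed{\,1.6\le\sigma_c^2\le4\,}. \tag{13}
$$

Since $A\propto L^{11/6}$, the two ends of Eq. (12) differ in distance by the factor $2^{1/11}<1.07$.

### A. The partial transpose

A non-positive partial transpose proves entanglement [18]. To calculate it, write $\tilde P(\mathbf q,\mathbf r)=\int P_A(\mathbf q,\mathbf p)e^{i\mathbf p\cdot\mathbf r}d^2p$. The channel acts as

$$
\Phi_A(\rho)(\mathbf x,\mathbf x')=\int\tilde P(\mathbf q,\mathbf x-\mathbf x')\,\rho(\mathbf x-\mathbf q,\mathbf x'-\mathbf q)\,d^2q .
$$

Apply it to the ideal EPR amplitude $\delta(\mathbf x_{\rm s}-\mathbf x_{\rm i})$ and exchange $\mathbf x_{\rm i}$ with $\mathbf x_{\rm i}'$. With $\mathbf x_\pm=(\mathbf x_{\rm s}\pm\mathbf x_{\rm i})/\sqrt2$, the resulting kernel is

$$
\begin{aligned}
J&=\delta(\mathbf x_{\rm s}+\mathbf x_{\rm i}-\mathbf x_{\rm s}'-\mathbf x_{\rm i}')\,\tilde P(\mathbf x_{\rm s}-\mathbf x_{\rm i}',\,\mathbf x_{\rm s}-\mathbf x_{\rm s}')\\
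&=\tfrac12\,\delta(\mathbf x_+-\mathbf x_+')\,\tilde P\!\left(\frac{\mathbf x_-+\mathbf x_-'}{\sqrt2},\frac{\mathbf x_--\mathbf x_-'}{\sqrt2}\right).
\end{aligned}
$$

The last factor is half the kernel of the operator with Wigner function $4P_A(\sqrt2\mathbf q,\sqrt2\mathbf p)$. That operator has characteristic function $f_A(\xi/\sqrt2)=f_{A/2^\beta}(\xi)$. Thus $J$ is the bounded operator

$$
J=\tfrac14\,I_+\otimes K_{A/2^\beta}, \tag{14}
$$

where the two factors act on $\mathbf x_+$ and $\mathbf x_-$.

Any normalized $\Psi$ is obtained from the ideal amplitude by acting on the idler with the kernel $\Psi(\mathbf x,\mathbf x_{\rm i})$. Its partially transposed output is therefore $CJC^\dagger$, where $C$ is the idler operator with the complex conjugate kernel. For a complete state, $C$ is injective, so $C^\dagger$ has dense range. The output then has a positive partial transpose exactly when $K_{A/2^\beta}\ge0$.

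### B. Simulation by measurement and preparation

Suppose that $K_{A/2}\ge0$. Its phase-space translates, divided by $(2\pi)^2$, form a quantum measurement [19]. The outcome density of this measurement is the input Wigner function convolved with $P_{A/2}$.

After the outcome $\zeta$, prepare the state $K_{A/2}$ translated to $\zeta$. This convolves the Wigner function with $P_{A/2}$ once more. Since $P_{A/2}*P_{A/2}=P_A$, the procedure reproduces $\Phi_A$:

$$
K_{A/2}\ge0\quad\Longrightarrow\quad\Phi_A\text{ is entanglement breaking}. \tag{15}
$$

This splitting follows the Gaussian argument of Refs. [12,14].

### C. Survival below the threshold

Let $t=|\xi|^2/4$, and let $\Pi_1$ project onto the modes ${\rm HG}_{10}$ and ${\rm HG}_{01}$. Its characteristic function is $2(1-t)e^{-t}$. Hence $\operatorname{Tr}(K_A\Pi_1)$ has the sign of $1-\langle t\rangle$, where the average uses the normalized weight $e^{-t-A\psi}d^4\xi$.

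Rescaling $\xi$ shows that $\int e^{-\lambda t-A\lambda^\beta\psi}d^4\xi\propto\lambda^{-2}$. Differentiating at $\lambda=1$ gives

$$
\langle t\rangle+\beta A\langle\psi\rangle=2. \tag{16}
$$

Jensen's inequality gives $\psi\le t^\beta$, and then $\langle\psi\rangle\le\langle t\rangle^\beta$. For $A<1/\beta$, Eq. (16) therefore forces $\langle t\rangle>1$. By rotational symmetry,

$$
\langle{\rm HG}_{10}|K_A|{\rm HG}_{10}\rangle<0\qquad\text{for }A<1/\beta. \tag{17}
$$

For $A<2^\beta/\beta$, it follows that $J$ has a negative expectation value in the vector

$$
|{\rm HG}_{00}\rangle_+|{\rm HG}_{10}\rangle_-=\frac{|{\rm HG}_{10}\rangle_{\rm s}|{\rm HG}_{00}\rangle_{\rm i}-|{\rm HG}_{00}\rangle_{\rm s}|{\rm HG}_{10}\rangle_{\rm i}}{\sqrt2}.
$$

Approximating the two idler modes within the range of $C^\dagger$ gives a vector of Schmidt rank two on which $CJC^\dagger$ is negative. The existence of such a vector implies distillability [20].

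### D. Existence of the thresholds

Equation (5) gives $\Phi_{A+A'}=\Phi_{A'}\circ\Phi_A$ and $K_{A+A'}=\Phi_{A'}(K_A)$. Positivity of $K_A$ and entanglement breaking thus persist as $A$ grows. Both properties are closed in $A$, because $K_A$ is continuous in Hilbert–Schmidt norm and each output state is continuous in trace norm.

Once $K_A\ge0$ is known for one value of $A$, the two properties hold on half-lines $[A_*,\infty)$ and $[A_c,\infty)$. Sections III A–C and Ref. [15] then give Eq. (12) and statements 1–3. It remains to find such a value, and to show that $8/3$ works for a uniform Kolmogorov path.

## IV. Positivity of the noise operator

For every $A$, the mixture (11) contains non-positive terms with $\nu<1$. In this section we show that they are outweighed by

$$
Q=\mathbb E\left[G_V\,\mathbf 1_{\nu\ge1}\right]\ge0 .
$$

Each non-positive term is compared with a thermal state $G_{TI}$, and each such thermal state is compared with $Q$.

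### A. Bounding a non-positive term

Let $V$ have eigenvalues $\lambda_1,\lambda_2$ with $\nu^2=\lambda_1\lambda_2<1$. Choose

$$
T=\operatorname{tr}V^{-1}=\lambda_1^{-1}+\lambda_2^{-1}>2 .
$$

We claim that

$$
G_V\ge-\tfrac18(T^2-1)^3(1-\nu^2)\,G_{TI}. \tag{18}
$$

A Gaussian integral gives $\operatorname{Tr}(G_VG_{V'})=4/\det(V+V')$. With Eq. (9), this yields for $-1<\gamma<1$

$$
\operatorname{Tr}\big(G_V\gamma^{\hat N}\big)=\frac{4}{\det[(1-\gamma)V+(1+\gamma)I]} .
$$

As a power series in $\gamma$, the identity remains valid up to the nearest pole. The value $\gamma=(T+1)/(T-1)$ is inside this radius when both eigenvalues of the matrix lie in $(1/T,T)$. This holds for $V$, since $\lambda_1\lambda_2<1$. It also holds for $V/\nu^2$, whose eigenvalues are $1/\lambda_2$ and $1/\lambda_1$.

For this $\gamma$ we have $G_{TI}^{-1}=\tfrac14(T+1)^2\gamma^{\hat N}$. Let $B=(|G_V|-G_V)/2$ be the negative part of $G_V$. By Eq. (10),

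$$
\operatorname{Tr}\big(BG_{TI}^{-1}\big)=\frac{(T^2-1)^2}{8}\left[\frac{1}{\nu^2\det(TI-V/\nu^2)}-\frac{1}{\det(TI-V)}\right].
$$

Because $\operatorname{tr}V=\nu^2T$, the first denominator equals $1$ and the second equals $1+(T^2-1)(1-\nu^2)$. The bracket is therefore at most $(T^2-1)(1-\nu^2)$.

The Cauchy–Schwarz inequality, applied to each eigenvector of $B$, gives $B\le\operatorname{Tr}(BG_{TI}^{-1})\,G_{TI}$. Since $G_V\ge-B$, Eq. (18) follows.

### B. Bounding the positive terms from below

Now fix any $T=2h$ with $h\ge1$. If $V\ge TI$, then $G_V$ and $G_{TI}$ are Gaussian mixtures of coherent states. Their covariances on each transverse axis are proportional to $V-I$ and $(T-1)I$. Comparing the two densities pointwise gives

$$
G_V\ge\frac{(T-1)^2}{\det(V-I)}\,G_{TI}\ge\frac{(T-1)^2}{(\tfrac12\operatorname{tr}V)^2}\,G_{TI}. \tag{19}
$$

Two large Poisson points in different parts of the path suffice to make $V\ge TI$. Choose disjoint compact intervals $\mathcal I_\pm$ with $\mu(\mathcal I_\pm)\ge w>0$, and choose $a$ so large that

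$$
a\,(e_ye_y^T+e_{y'}e_{y'}^T)\ge2I\qquad\text{for all }y\in\mathcal I_+,\ y'\in\mathcal I_- . \tag{20}
$$

Let $Y$ be the maximum of $|y|$ on the support of $\mu$, and put $n=Aa^{-\beta}/\Gamma(1-\beta)$. By Eq. (7), the mean number of points with $s>ah$ is $nh^{-\beta}$.

Consider the event that exactly two points have $s>ah$, one in $(ah,3ah]\times\mathcal I_+$ and one in $(ah,3ah]\times\mathcal I_-$. On this event $V\ge TI$. Its probability is at least

$$
e^{-n}\left[wn(1-3^{-\beta})\right]^2h^{-2\beta}.
$$

The two large points contribute at most $3ah(1+Y^2)$ to $\tfrac12\operatorname{tr}V$. The points with $s\le ah$ are independent of the event, and their mean contribution is $\beta anh^{1-\beta}/(1-\beta)$.

We average Eq. (19) over the event, apply Jensen's inequality to $x^{-2}$, and use $h\ge1$. The result is

$$
Q\ge c_0\,h^{-4}(T-1)^2\,G_{TI},\qquad
c_0=\frac{e^{-n}\left[wn(1-3^{-\beta})\right]^2}{a^2\left[3(1+Y^2)+\frac{\beta n}{1-\beta}\right]^2}. \tag{21}
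$$

For each $V$ with $\nu<1$, insert Eq. (21) into Eq. (18) with $h=\tfrac12\operatorname{tr}V^{-1}$. The elementary bound $(T+1)^3(T-1)\le\tfrac{27}{16}T^4=27h^4$ then gives, after averaging,

$$
K_A\ge\left(1-\frac{R}{c_0}\right)Q,\qquad R=\frac{27}{8}\,\mathbb E\left[h^8(1-\nu^2)\,\mathbf 1_{\nu<1}\right]. \tag{22}
$$

It is thus enough to show that $R\le c_0$.

### C. Weight of the non-positive terms

We estimate $R$ by comparing $V$ with a scalar random variable. Define

$$
\mu_4=\max_\theta\int(\cos\theta+y\sin\theta)^4\mu(dy),\qquad\kappa=\mu_4^{-(1-\beta)} .
$$

For nonzero $M\ge0$, the function $g(y)=e_y^TMe_y/\operatorname{tr}M$ is a convex combination of functions $(\cos\theta+y\sin\theta)^2$. Hence $\int g\,d\mu=1$ and $\int g^2d\mu\le\mu_4$. Hölder's inequality,

$$
\Big(\int g\,d\mu\Big)^{2-\beta}\le\Big(\int g^\beta d\mu\Big)\Big(\int g^2d\mu\Big)^{1-\beta},
$$

gives $\int g^\beta d\mu\ge\kappa$. By Eq. (8),

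$$
\mathbb E\,e^{-\operatorname{tr}VM}\le e^{-\kappa A(\operatorname{tr}M)^\beta}=\mathbb E\,e^{-S\operatorname{tr}M}, \tag{23}
$$

where $S$ is the positive stable variable with Laplace transform $e^{-\kappa A\lambda^\beta}$.

Let $m\ge1$. The matrix gamma integral [21] states that $(\det V)^{-m}$ is a positive constant times $\int_{M>0}e^{-\operatorname{tr}VM}(\det M)^{m-3/2}dM$. Therefore

$$
H(V)=\partial_x^8\det(V+xI)^{-m}\big|_{x=0}
$$

is also a positive mixture of the functions $e^{-\operatorname{tr}VM}$, and Eq. (23) implies $\mathbb EH(V)\le\mathbb EH(SI)$.

Write $(m)_j=m(m+1)\cdots(m+j-1)$. Leibniz's rule gives

$$
H(V)=\nu^{-2m}\sum_{j=0}^8\binom8j(m)_j(m)_{8-j}\,\lambda_1^{-j}\lambda_2^{j-8}\ge(2m)^8h^8\nu^{-2m}.
$$

For a scalar matrix, $H(SI)=(2m)_8\,S^{-p}$ with $p=2m+8$, and $(2m)_8\le(2m)^8e^{14/m}$. We obtain $\mathbb ES^{-p}$ by integrating the Laplace transform against $\lambda^{p-1}/\Gamma(p)$. This gives

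$$
\mathbb E\left[h^8\nu^{-2m}\right]\le e^{14/m}\,\frac{\Gamma(1+p/\beta)}{\Gamma(1+p)}\,(\kappa A)^{-p/\beta}. \tag{24}
$$

Finally, $1-x\le x^{-m}/(em)$ for $0<x<1$. Taking $x=\nu^2$ yields

$$
R\le\frac{27\,e^{14/m}}{8em}\,\frac{\Gamma(1+p/\beta)}{\Gamma(1+p)}\,(\kappa A)^{-p/\beta}. \tag{25}
$$

### D. Evaluation of the constants

For general $\beta$ and $\mu$, take $m=1$ and $a=A^{1/\beta}$. Equation (20) holds for large $A$. Then $c_0\propto A^{-2/\beta}$, while $R=O(A^{-10/\beta})$. Thus $K_A\ge0$ for all sufficiently large $A$.

For the uniform Kolmogorov path, set $A=8/3$ and let $\mathcal I_\pm$ be the outer quarters of the path. Then $w=1/4$ and $Y^2=3$.

Equation (20) holds with $a=4/3$. To check this, write $y=\sqrt3\,b/2$ and $y'=-\sqrt3\,b'/2$, where by symmetry $1\le b'\le b\le2$. The condition becomes $b^2+b'^2-2\ge2(b-b')^2$, and it follows from

$$
b^2+b'^2-2\ge2(b-1)\ge2(b-b')\ge2(b-b')^2 .
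$$

Using $\Gamma(1/6)\simeq5.5663$ gives $n\simeq0.377$. Equation (21) then yields

$$
c_0>\frac{0.685\times(0.0565)^2}{(18.52)^2}>6\times10^{-6}.
$$

With $x=\sin^2\theta$, the integral defining $\mu_4$ equals $1+4x-\tfrac{16}{5}x^2$, whose maximum is $9/4$. Hence $(\kappa A)^6=\tfrac49(8/3)^6>159.8$. Choose $m=21$, so that $p=50$ and $p/\beta=60$. Since $60!/50!\le55.5^{10}$, Eq. (25) gives

$$
R\le\frac{27\,e^{2/3}}{168\,e}\left(\frac{55.5}{159.8}\right)^{10}<0.116\times2.56\times10^{-5}<3\times10^{-6}.
$$

Thus $R<c_0$ and $K_{8/3}\ge0$. This completes the proof of Theorem 1. ∎

## V. Effect of the inner and outer scales on entanglement

Real turbulence follows the power law only between two length scales. This section treats a uniform path with the modified von Kármán spectrum [16], proportional to

$$
(k_\perp^2+k_0^2)^{-11/6}\,e^{-k_\perp^2/k_m^2},
$$

where $k_0\ge0$ and $0<k_m\le\infty$ set the outer and inner scales.

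**Theorem 2.** *The channel has the form $(1-\varepsilon)\Phi_{\rm EB}+\varepsilon\Phi'$, where $\Phi_{\rm EB}$ is entanglement breaking, $\Phi'$ is a channel, and*

$$
\varepsilon\le2\exp\left[\frac{kr^2}{L}-\frac{D(r)}{8}\right]\qquad\text{for every }r>0. \tag{26}
$$

*If $k_0>0$, the channel is not exactly entanglement breaking at any distance.*

*Proof.* The spectrum is a positive mixture of Gaussians in $k_\perp$, and $D(r)$ is proportional to its integral against $1-\cos(\mathbf k_\perp\cdot\mathbf r)$. Hence

$$
\tfrac12D(2\ell\sqrt\lambda)=\int(1-e^{-s\lambda})\,\Lambda(ds)
$$

for a positive measure $\Lambda$. With the intensity $\Lambda(ds)\mu(dy)$, the construction of Sec. II C writes the channel as a mixture of Gaussian channels labelled by $V$. Those with $\det V\ge4$ have $G_{V/2}\ge0$, so they are entanglement breaking by the argument of Sec. III B. We take $\varepsilon=\Pr(\det V<4)$.

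Let $S_\pm$ be the sum of the $s_j$ in the outer quarter $\mathcal I_\pm$. Then

$$
\det V=\sum_{j<l}s_js_l(y_j-y_l)^2\ge3S_+S_- .
$$

Thus $\det V<4$ requires $S_+<2/\sqrt3$ or $S_-<2/\sqrt3$. Markov's inequality bounds each probability by $\exp[2\lambda/\sqrt3-D(2\ell\sqrt\lambda)/8]$. Choosing $\lambda=r^2/(4\ell^2)=\sqrt3\,kr^2/(2L)$ proves Eq. (26).

If $k_0>0$, then $\Lambda$ has the finite total mass $D(\infty)/2$. With probability $p_0=e^{-D(\infty)/2}$ there are no Poisson points, and the channel acts as the identity. A maximally entangled state of $N>1/p_0$ modes then keeps a fidelity above $1/N$, which no separable state can reach. ∎

For example, suppose $D(r)\ge340$ at $r=5\sqrt{L/k}$, which is about the Kolmogorov value for $\sigma_R^2=10$. Then every output lies within trace distance $2e^{-17.5}<10^{-7}$ of a separable state, however many modes the source uses.

## VI. Applications to free-space links

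### A. Range of a spatial-mode link

For 810 nm photons and $C_n^2=10^{-14}\,{\rm m}^{-2/3}$, Eq. (13) places the critical distance of the Kolmogorov model between 2.0 and 3.4 km. Beyond it, no change of basis, mode filter or local post-selection can revive the entanglement. Structured or partially coherent pumps may change count rates and correlation widths, but they cannot outlast the state (2).

The thickness of the medium is essential. A single Kolmogorov screen is equivalent, under a change of magnification, to an arbitrarily weak one, so it is never entanglement breaking. Two separated screens already satisfy the assumptions of Theorem 1.

### B. Range of the EPR criterion

For $A\ge A_*$, the output Wigner function is the outcome density of one fixed measurement on the input signal, namely the one built from translates of $K_A$. A camera behind any lens system records a marginal of this density.

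Every conditional idler state is therefore a mixture of the idler states $\rho_\zeta$ associated with the outcomes $\zeta$ of that one measurement. For any two camera planes, the Cauchy–Schwarz inequality and the uncertainty relation give

$$
\Delta^2(x_{\rm i}|\text{plane 1})\,\Delta^2(p_{\rm i}|\text{plane 2})\ge\mathbb E_\zeta[\Delta^2_\zeta x_{\rm i}]\;\mathbb E_\zeta[\Delta^2_\zeta p_{\rm i}]\ge\hbar^2/4 .
$$

Inference in the other direction also fails, because Eq. (5) adds independent noise of infinite variance to every signal quadrature.

On a uniform Kolmogorov path, Eq. (1) thus fails for every source once $\sigma_R^2\ge2$. Moreover, throughout $A_*\le A<2^{5/6}A_*$, the SPDC state has a non-positive partial transpose although no pair of planes satisfies Eq. (1). This interval spans a factor $2^{5/11}\simeq1.37$ in distance.

### C. Two turbulent arms

Suppose that the two photons cross independent uniform paths, each of strength $A$. If the input has a nonnegative Wigner function, the output is an average, with that weight, of translates of $K_A\otimes K_A$. It is therefore separable for $A\ge A_*$. This covers all Gaussian sources, including partially coherent ones.

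Conversely, image the state (2) onto the two mid-path planes. If the partially transposed output is positive, so is its reduction to the mode $\mathbf x_-$. As the widths of $\mathbf x_{\rm s}-\mathbf x_{\rm i}$ and $\mathbf p_{\rm s}+\mathbf p_{\rm i}$ tend to zero, the characteristic function of this reduction converges in $L^2$ to

$$
f_A\!\left(\frac{\mathbf u}{\sqrt2},\frac{\mathbf v}{\sqrt2}\right)f_A\!\left(\frac{\mathbf u}{\sqrt2},-\frac{\mathbf v}{\sqrt2}\right)=f_{2^{1-\beta}A}(\xi).
$$

A sufficiently correlated source therefore stays entangled for $A<2^{\beta-1}A_*$. For Kolmogorov turbulence, the limit for Gaussian sources lies between $\sigma_R^2=0.8$ and $\sigma_R^2=2$ per arm.

## VII. Summary and Outlook

One positivity threshold $A_*$ governs the transport of spatial entanglement through power-law turbulence. Camera measurements on the transmitted photon cannot steer its partner for $A\ge A_*$. The partial transpose becomes positive exactly at $2^\beta A_*$, and all entanglement is gone by $2A_*$.

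We have bounded $\sigma_c^2$ but have not determined its exact value. Most of the width of Eq. (13) comes from the bounds $6/5\le A_*\le8/3$, so a precise calculation of $A_*$ would fix the critical distance to within 7%. Whether $A_c=2^\beta A_*$ is also open. If it is not, turbulence turns the SPDC state into a bound entangled state just before destroying its entanglement.

The results concern the transverse state of a photon averaged over the turbulence. They do not restrict polarization or time-bin entanglement. They also do not cover adaptive optics, or several photons that cross the same turbulence realization.

## VIII. Conclusion

In the paraxial Markov model, extended Kolmogorov turbulence destroys all spatial entanglement at a finite distance, where the Rytov variance lies between 1.6 and 4. The limit holds for every source and every measurement, and the double-Gaussian SPDC state attains it. A finite outer scale leaves a remainder whose weight is exponentially small in strong turbulence.

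## Keywords

position-momentum entanglement, atmospheric turbulence, entanglement-breaking channel, EPR criterion, Wigner function, free-space quantum communication
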